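\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\eb}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\HL}{\mathcal S}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Suppression of rupture by shear]{Suppression of van der Waals rupture in thin films by shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\Dt h+Qh\px h+\px(h^3\px^3h+h^{-1}\px h)=0$ for a viscous film which is destabilized by van der Waals forces and driven by a shear stress $Q$. Numerical and formal studies predict that strong shear keeps such a film from rupturing. We prove this for disturbances of finite amplitude. If the period is $L$ and $Q\ge C(\log L)^{3/2}$, then every solution starting in a fixed $L^\infty$-neighborhood of the flat film, independent of $Q$ and $L$, is global and stays uniformly positive. Its amplitude is eventually at most $C(\log L)^{3/2}/Q$. We also show that a rotating shear prevents the rupture of nearly flat films on a two-dimensional substrate, and that strong shear saturates the Rayleigh--Taylor and dewetting instabilities for all smooth positive initial data.
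\end{abstract}

\maketitle

\section{Introduction}

A very thin viscous film on a solid substrate is unstable under van der Waals attraction. In the lubrication approximation its thickness $h$ solves
$$
\Dt h+\px(h^3\px^3h+h^{-1}\px h)=0,
$$
and the flat state $h=1$ is unstable as soon as the period exceeds $2\pi$. Computations and asymptotic analysis show that small disturbances keep growing until the film ruptures, that is, until $h$ vanishes at some point in finite time; see \cite{WD,ZL}, and see \cite{CK} for rigorous results on rupture in equations of this type.

A flow along the film is expected to change this picture. Babchin, Frenkel, Levich and Sivashinsky \cite{BFLS} argued in 1983 that shear saturates the Rayleigh--Taylor instability of a film, because it steepens the growing waves until surface tension damps them. For van der Waals forces, suppression of rupture by shear was found numerically and by weakly nonlinear analysis in \cite{DGD,KFK}. To the best of our knowledge, it has not been proved.

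Our aim is to give a proof. We consider the equation
\begin{equation}\label{film}
\Dt h+Qh\px h+\px\big(h^3(\px^3h+g(h)\px h)\big)=0,\qquad h\big|_{t=0}=h_0,
\end{equation}
for $L$-periodic functions with mean value $1$. Here $Q>0$ is the shear stress and $g\in C^\infty(0,\infty)$. Van der Waals attraction corresponds to $g(h)=h^{-4}$, and the Rayleigh--Taylor instability to $g=1$.

The formal explanation of the effect is that the substitution $h=1+u/Q$ turns \eqref{film}, in a moving frame and as $Q\to\infty$, into the Kuramoto--Sivashinsky (KS) equation. That equation is dissipative, and the size of its solutions has been studied in \cite{G,GO,O,GJO} and in many other papers. Recent results include an $L^{5/6}$ bound in the periodic case \cite{IKX} and a bound which is polylogarithmic in time for square integrable data on the line \cite{line}. A perturbation argument transfers dissipativity from the KS equation to \eqref{film}. However, it only covers disturbances whose size tends to zero as $Q\to\infty$, and it gives no useful information on the shear which a film of given length requires. A disturbance of fixed size behaves differently. It develops shocks of width $Q^{-1/3}$, and there is no maximum principle to limit the depth of the dips which accompany them.

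The following theorem is the main result of the paper.

\begin{theorem}\label{main}
There are constants $\eta_0>0$ and $C$, depending only on $g$, with the following property. Let $L\ge2$ and $Q\ge C(\log L)^{3/2}$, and let $h_0$ be a smooth $L$-periodic function with mean value $1$ such that $\|h_0-1\|_{L^\infty}\le\eta_0$. Then problem \eqref{film} has a unique global smooth solution. It satisfies $\frac34\le h\le\frac54$ and
\begin{equation}\label{mainest}
\|h(t)-1\|_{L^\infty}\le C\min\Big\{\|h_0-1\|_{L^\infty},\frac L{Qt}\Big\}+C\,\frac{(\log L)^{3/2}}Q,\qquad t>0.
\end{equation}
\end{theorem}

Thus a shear $Q$ protects films of length up to $\exp(cQ^{2/3})$, and no bound on the derivatives of $h_0$ is needed. Two questions are not answered here. For $g(h)=h^{-4}$ we do not treat initial data which are far from the flat film, and we do not claim that the power of the logarithm is optimal.

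The paper is organized as follows.

In Section \ref{s1}, we rescale the equation and derive the weighted entropy inequalities on which the proof rests. They combine the entropy of Bernis and Friedman \cite{BF} with the relative entropy method \cite{D}. The weight is an exponential of the primitive of the solution itself. With this weight, the convective term produces a coercive quartic expression. This is the expression which De Lellis, Otto and Westdickenberg \cite{DOW} used to pass from a single entropy inequality for the Burgers equation to viscosity solutions. For the Burgers limit of fourth order equations, see also \cite{GO,OW}.

In Section \ref{s2}, we deduce that the primitive of the solution obeys the Hopf--Lax formula up to a small error. This replaces the maximum principle.

Section \ref{s3} contains the proof of Theorem \ref{main}. As in \cite{EKZ}, the scale at which dissipation is extracted from the convective term depends on the size of the solution, and it is readjusted as this size decreases.

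Finally, Section \ref{s4} treats two related problems. On a two-dimensional substrate a shear of fixed direction does not act on transversal disturbances, and it was predicted in \cite{DGD} that a rotating shear suppresses rupture. We prove this for small disturbances. We then return to \eqref{film} and remove the smallness assumption on the data when $g$ is bounded from above.

\section{Notations and preliminaries}\label{s1}

For later use, we allow the mobility $h^3$ in \eqref{film} to be replaced by
\begin{equation}\label{mob}
m(h)=\frac{h^4}{h+\delta},\qquad 0\le\delta\le1.
\end{equation}
In Sections \ref{s1}--\ref{s3}, positive constants $c$ and $C$ depend only on $g$ unless stated otherwise. Smooth positive data give a unique local smooth solution. It can be continued as long as $h$ stays bounded away from zero and bounded in $H^1$; this is the standard argument of \cite{BF}, based on Schauder estimates. Hence only a priori estimates are needed.

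Given an amplitude $\eta\in(0,\frac14]$, we put
\begin{equation}\label{scale}
h(t,x)=1+\eta\,v\big(\sigma^4t,\sigma(x-Qt)\big),\quad \sigma=(Q\eta)^{1/3},\quad\kappa=\sigma^{-2},\quad R=\sigma L.
\end{equation}
Then $v$ is $R$-periodic, has zero mean and solves
\begin{equation}\label{veq}
v_t+vv_x+J_x=0,\qquad J:=a(v)\big(v_{xxx}+\kappa b(v)v_x\big),
\end{equation}
where $a(v)=m(1+\eta v)$ and $b(v)=g(1+\eta v)$. On $[-2,2]$, the functions $a$, $1/a$, $a'$ and $b$ are bounded uniformly in $\eta$ and $\delta$. Up to and including Proposition \ref{key}, we assume that $v$ is a smooth solution on $[0,T]$ and that
\begin{equation}\label{standing}
|v|\le1\ \text{ on }[0,T]\times\R,\qquad \kappa\le1,\qquad R\ge1.
\end{equation}
We fix a primitive $H$, which is $R$-periodic in $x$, and an entropy $G$ by
$$
H_x=v,\quad H_t=-\tfrac12v^2-J,\qquad G''=1/a,\quad G(0)=G'(0)=0.
$$
In Sections \ref{s1}--\ref{s3}, integrals in $x$ without limits are taken over $\R$.

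We start with a local estimate.

\begin{lemma}\label{local}
Let $0<t\le T$, $x_0\in\R$ and $r=\min\{1,t^{1/4}\}$. Then
\begin{equation}\label{loc}
|v(t,x_0)|^4\le\frac Cr\int_{x_0-r}^{x_0+r}v^2(t,x)\,dx\le Ce^{Ct}\|v(0)\|^2_{L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi=1/\cosh((x-x_0)/r)$, so that $r|\chi_x|+r^2|\chi_{xx}|\le C\chi$. Integration by parts gives
\begin{equation}\label{int0}
\int\chi v_x^2\le C\int\chi\big(|vv_{xx}|+r^{-2}v^2\big).
\end{equation}
From \eqref{veq},
$$
\frac d{dt}\int\chi G(v)=\int\chi_x\int_0^vsG'(s)\,ds+\int\big(\chi v_x+\chi_xa(v)G'(v)\big)\big(v_{xxx}+\kappa bv_x\big).
$$
The function $aG'$ is Lipschitz and vanishes at zero. Integrating the terms with $v_{xxx}$ by parts once and using \eqref{int0}, we obtain
\begin{equation}\label{loc1}
\frac d{dt}\int\chi G(v)+\frac12\int\chi v_{xx}^2\le Cr^{-4}\int\chi v^2.
\end{equation}
Since $G(v)$ is comparable to $v^2$ and $t/r^4\le1+t$, Gronwall's inequality gives the second estimate in \eqref{loc}. Next,
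$$
\frac12\frac d{dt}\int\chi v_x^2=-\int(\chi v_x)_{xx}\big(\tfrac12v^2+J\big)\le C\int\chi\big(r^{-2}v_{xx}^2+r^{-4}v_x^2+1\big),
$$
where the terms containing $v_{xxx}$ have been absorbed by $-\int\chi av_{xxx}^2$. By \eqref{loc1}, \eqref{int0} and $|v|\le1$, the integrals of $\int\chi v_{xx}^2$ and $\int\chi v_x^2$ over the time interval $[t-r^4,t]$ are at most $Cr$ and $Cr^3$, respectively. Hence $\int\chi v_x^2\le C/r$ at time $t$. The first estimate in \eqref{loc} now follows from the inequality $v^2(x_0)\le r^{-1}\|v\|^2+2\|v\|\|v_x\|$, with the norms taken in $L^2(x_0-r,x_0+r)$.
\end{proof}

We will compare $H$ with a parabola whose slope is cut off. For $\tau\ge1$, let
$$
\Phi(\tau,x):=\max_{|p|<2}\Big\{px-\frac\tau2p^2+\log\Big(1-\frac{p^2}4\Big)\Big\}.
$$
This function is smooth, $\Phi(\tau,0)=0$ and $\Phi_\tau+\frac12\Phi_x^2=0$. The slope $p=\Phi_x$ solves $x=\tau p+\psi(p)$, where $\psi(p)=\frac1{2-p}-\frac1{2+p}$. Since $\psi'>0$ and $|\psi''|\le2(\psi')^{3/2}$, we have
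\begin{equation}\label{Phi1}
|\Phi_x|<2,\qquad 0<\Phi_{xx}\le\tau^{-1},\qquad|\Phi_{xxx}|\le2\tau^{-1}.
\end{equation}
Moreover, directly from the definition,
\begin{equation}\label{Phi2}
\max_{|p|\le3/2}\Big\{px-\frac\tau2p^2\Big\}-1\le\Phi(\tau,x)\le\frac{x^2}{2\tau}.
\end{equation}
The maximum on the left equals $x^2/(2\tau)$ for $|x|\le\frac32\tau$ and grows with slope $\frac32$ outside this interval.

Given $t_*$, $x_0$ and $\lambda\ne0$, we define, on a time interval where $\tau\ge1$,
\begin{equation}\label{phi}
\begin{aligned}
\phi(t,x)&=-\Phi(\tau,x-x_0),&\tau&=t_*-t,&&\text{if }\lambda>0,\\
\phi(t,x)&=\Phi(\tau,x-x_0),&\tau&=t-t_*,&&\text{if }\lambda<0.
\end{aligned}
\end{equation}
In both cases $\phi_t+\frac12\phi_x^2=0$, and the weight $W:=e^{\lambda(\phi-H)}$ decays exponentially in $x$. We write
$$
p=\phi_x,\qquad\omega=v-p,\qquad\mu=\tau^{-1}+\kappa^2,\qquad\av F=\int FW\,dx.
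$$
Note that $|\omega|\le3$ and $\mu\le2$. The relative entropy
$$
\mathcal E:=G(v)-G(p)-G'(p)(v-p)
$$
is comparable to $\omega^2$. We conclude this section with the main inequalities for the functionals $Z(t):=\av1$ and $Y(t):=\av{\mathcal E}$.

\begin{lemma}\label{weighted}
There is $\lambda_0\in(0,1]$ such that, for $0<|\lambda|\le\lambda_0$,
\begin{equation}\label{Z}
Z'\le\Big(\frac\lambda2+\frac{|\lambda|}4\Big)\av{\omega^2}+C_0|\lambda|\av{v_{xx}^2}+C\mu Z
\end{equation}
and
\begin{equation}\label{Y}
Y'+\frac12\av{v_{xx}^2}\le C\lambda^{-2}\mu^2Z+
\begin{cases}
-c\lambda\av{\omega^4},&\lambda>0,\\
C|\lambda|\av{\omega^2},&\lambda<0.
\end{cases}
\end{equation}
The constants $c$, $C$ and $C_0$ are independent of $\lambda$.
\end{lemma}

\begin{proof}
The weight satisfies
\begin{equation}\label{W}
W_x=-\lambda\omega W,\qquad W_t=\lambda\big(\tfrac12(v^2-p^2)+J\big)W.
\end{equation}
Writing $v_x=\omega_x+p_x$ and integrating by parts, we find
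\begin{align*}
\av{v_x^2}&=\av{-\omega v_{xx}+\lambda\omega^2v_x+p_xv_x},\\
\av{\omega^2v_x^2}&=\av{-\tfrac13\omega^3v_{xx}+\tfrac\lambda3\omega^4v_x+\omega^2p_xv_x}.
\end{align*}
By Young's inequality and \eqref{Phi1}, this gives
\begin{align}
\av{v_x^2}&\le C\av{|\omega v_{xx}|+\lambda^2\omega^4+\tau^{-2}},\label{int1}\\
\av{\omega^2v_x^2}&\le C\av{\omega^4+v_{xx}^2+\tau^{-2}}.\label{int2}
\end{align}

Since $\frac12(v^2-p^2)=\frac12\omega^2+p\omega$ and $\lambda\av{p\omega}=\av{p_x}$, we have
$$
Z'=\frac\lambda2\av{\omega^2}+\av{p_x}+\lambda\av J,\qquad
\av J=\av{(\lambda a\omega-a'v_x)v_{xx}+\kappa abv_x}.
$$
Estimate \eqref{int1} implies $\av{v_x^2}\le C\av{\omega^2+v_{xx}^2+\tau^{-2}}$. Therefore
$$
|\av J|\le\tfrac14\av{\omega^2}+C_0\av{v_{xx}^2}+C\mu Z,
$$
and \eqref{Z} follows.

We turn to $Y$. Let $\mathcal P:=\int_p^vs(G'(s)-G'(p))\,ds$. Equation \eqref{veq} and the identity $p_t+pp_x=0$ give
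$$
\mathcal E_t+\mathcal P_x=-(G'(v)-G'(p))J_x-\tfrac12G''(p)p_x\omega^2.
$$
We multiply this by $W$, integrate and use \eqref{W}. The result is
\begin{equation}\label{Yid}
Y'=-\lambda\av{\mathcal B}-\tfrac12\av{G''(p)p_x\omega^2}+\av{(v_{xxx}+\kappa bv_x)X},
\end{equation}
where $\mathcal B=\omega\mathcal P-\frac12(v^2-p^2)\mathcal E$ and $X=v_x+\lambda r_1+r_2p_x$, with
$$
r_1=a(v)\big(G(v)-G(p)-G'(v)\omega\big),\qquad r_2=-a(v)/a(p).
$$
With $\bar s=(v+p)/2$, we can write
$$
\mathcal B=\omega\int_p^v(s-\bar s)\big(G'(s)-G'(\bar s)\big)\,ds,
$$
so that $c\omega^4\le\mathcal B\le C\omega^4$.

As functions of $(v,p)$, the coefficients in $X$ satisfy $|r_1|\le C\omega^2$, $|\nabla r_1|\le C|\omega|$ and $|r_2|+|\nabla r_2|\le C$. Hence, by \eqref{Phi1},
$$
|X_x-\lambda\omega X-v_{xx}|\le C\big(|\lambda\omega v_x|+\lambda^2|\omega|^3+\tau^{-1}(1+|v_x|)\big),
$$
and consequently
\begin{multline*}
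\av{v_{xxx}X}=-\av{v_{xx}(X_x-\lambda\omega X)}\\
\le-\tfrac78\av{v_{xx}^2}+C\lambda^2\av{\omega^2v_x^2+\omega^4}+C\tau^{-2}\av{1+v_x^2}.
\end{multline*}
We use \eqref{int2} in the second term on the right. In the third one we use the bound $\av{v_x^2}\le C\av{|v_{xx}|+1}$, which follows from \eqref{int1}. If $\lambda_0$ is small, we get
$$
\av{v_{xxx}X}\le-\tfrac34\av{v_{xx}^2}+C\lambda^2\av{\omega^4}+C\tau^{-2}Z.
$$
Again by \eqref{int1},
$$
\kappa|\av{bv_xX}|\le C\kappa\av{v_x^2+\lambda^2\omega^4+\tau^{-2}}\le\tfrac14\av{v_{xx}^2}+C\av{\kappa^2\omega^2+\lambda^2\omega^4+\tau^{-2}}.
$$
We insert these two estimates into \eqref{Yid}. The terms which are quadratic in $\omega$ add up to at most $C\mu\av{\omega^2}\le\lambda^2\av{\omega^4}+C\lambda^{-2}\mu^2Z$. Thus
$$
Y'+\tfrac12\av{v_{xx}^2}\le-\lambda\av{\mathcal B}+C\lambda^2\av{\omega^4}+C\lambda^{-2}\mu^2Z,
$$
which implies \eqref{Y} after decreasing $\lambda_0$ once more.
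\end{proof}

\section{An approximate Hopf--Lax formula}\label{s2}

In this section we compare the evolution of $H$ with the Hopf--Lax semigroup
$$
\HL_sF(x):=\min_{y\in\R}\Big\{F(y)+\frac{(x-y)^2}{2s}\Big\},\qquad\HL_0F:=F.
$$
We recall that $\HL_s$ does not increase Lipschitz constants, and that the Lipschitz constant of $\HL_sF$ is at most the supremum of $|x-y|/s$ over all $x$ and all corresponding minimizers $y$. If $F$ is $1$-Lipschitz, then $|\HL_{s+1}F-\HL_sF|\le\frac12$.

\begin{theorem}\label{HL}
Let \eqref{standing} hold, let $0\le t_1\le t_2\le T$, and put $s=t_2-t_1$. Then
\begin{equation}\label{HLest}
\|H(t_2)-\HL_sH(t_1)\|_{L^\infty}\le E(s):=C\big(\log(2+s)+\kappa^2s\big).
\end{equation}
\end{theorem}

\begin{proof}
It is enough to prove the estimate with $\HL_{s+1}$ in place of $\HL_s$. Since $|W_x|\le3W$, we have
\begin{equation}\label{pointW}
W(t,x)\le CZ(t)\quad\text{for all }x.
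\end{equation}

To bound $H(t_2,x_0)$ from below, we take $\lambda=\lambda_0$ and $\tau=t_2+1-t$ in \eqref{phi}. As $\omega^2\le\mu+\omega^4/\mu$ and $\mu\le2$, inequality \eqref{Z} gives
$$
Z'\le C\mu^{-1}\av{\omega^4+v_{xx}^2}+C\mu Z.
$$
The function $\mu$ increases with $t$, so $(Y/\mu)'\le Y'/\mu$. By \eqref{Y}, the functional $\mathcal F=Z+KY/\mu$ with a large constant $K$ satisfies $\mathcal F'\le C\mu\mathcal F$. Since $Y\le CZ$ and
$$
\int_{t_1}^{t_2}\mu\,dt=\log(1+s)+\kappa^2s,
$$
we conclude that
\begin{equation}\label{growth}
Z(t_2)\le C(1+s)^Ce^{C\kappa^2s}Z(t_1).
\end{equation}
By \eqref{Phi2} and $|H_x|\le1$,
$$
\Phi(s+1,x-x_0)+H(t_1,x)\ge\HL_{s+1}H(t_1)(x_0)-1+\tfrac12\big(|x-x_0|-\tfrac32(s+1)\big)_+.
$$
Hence $Z(t_1)\le C(1+s)\exp\big(-\lambda\HL_{s+1}H(t_1)(x_0)\big)$. On the other hand, \eqref{pointW} gives $e^{-\lambda H(t_2,x_0)}\le CZ(t_2)$. Taking logarithms in \eqref{growth}, we obtain the lower bound.

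For the upper bound, we take $\lambda<0$ and $\tau=t-t_1+1$, and we put $\mathcal F=Z+2C_0|\lambda|Y$. Lemma \ref{weighted} yields
$$
\mathcal F'\le\Big(-\frac{|\lambda|}4+C\lambda^2\Big)\av{\omega^2}+C|\lambda|^{-1}\mu Z.
$$
We fix $\lambda$ with $|\lambda|$ so small that the first term is nonpositive. Then \eqref{growth} holds again. Now $Z(t_1)\le Ce^{|\lambda|H(t_1,x_0)}$ by \eqref{Phi2}. Together with \eqref{pointW}, this gives
$$
H(t_2,x)\le H(t_1,x_0)+\Phi(s+1,x-x_0)+C\big(\log(2+s)+\kappa^2s\big).
$$
It remains to use the upper bound in \eqref{Phi2} and to minimize over $x_0$.
\end{proof}

Applying this theorem on a geometric sequence of time scales, we can show that $H$ is almost flat.

\begin{lemma}\label{flat}
Let $S\ge3$ and $\kappa\log(2+R)\le1/S$. Let $t\in[0,T]$, and suppose that either $\|v(0)\|_{L^\infty}\le1/S$ or $t\ge4RS$. Then
\begin{equation}\label{flatest}
|H(t,x)-H(t,y)|\le C\log S+C\Big(\frac{\log S}S\Big)^{1/2}|x-y|,
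\end{equation}
where $C$ is independent of $S$.
\end{lemma}

\begin{proof}
Put $t_0=t$ and $t_{k+1}=(t_k-2^kS)_+$. Let $K_k$ be the Lipschitz constant of $F_k:=\HL_{t_k-t_{k+1}}H(t_{k+1})$. By Theorem \ref{HL},
\begin{equation}\label{near}
\|H(t_k)-F_k\|_{L^\infty}\le E(2^kS).
\end{equation}
Let $N\ge0$ be the first index for which $2^N\ge R$ or $t_{N+1}=0$. Then $2^N<2R$. We claim that $K_N\le1/S$. If $t_{N+1}=0$, then $t<4RS$, so $K_N\le\|v(0)\|_{L^\infty}\le1/S$. Otherwise $t_N-t_{N+1}=2^NS\ge RS$. By periodicity the minimizers in the definition of $F_N$ satisfy $|x-y|\le R$, and again $K_N\le1/S$.

Now let $k<N$, $s=t_k-t_{k+1}=2^kS$ and $K=K_{k+1}$. Suppose that $y=x-sP$ is a minimizer in the definition of $F_k(x)$ and that $P>K$. We compare it with the competitor $x-sK$ and use \eqref{near} for the index $k+1$:
$$
\frac s2(P^2-K^2)\le H(t_{k+1},x-sK)-H(t_{k+1},x-sP)\le Ks(P-K)+2E(2s).
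$$
Hence $(P-K)^2\le4E(2s)/s$. The case $P<-K$ is symmetric, so
$$
K_k\le K_{k+1}+C\Big(\frac{\log(2^kS)}{2^kS}\Big)^{1/2}+C\kappa.
$$
We sum over $k<N$ and use $N\kappa\le C/S$. This gives $K_0\le C(S^{-1}\log S)^{1/2}$. Since $\kappa\le1/S$, we also have $E(S)\le C\log S$, and \eqref{flatest} follows from \eqref{near} with $k=0$.
\end{proof}

\section{The sheared film: global existence}\label{s3}

We now convert the bound on the primitive into a pointwise bound on the solution.

\begin{proposition}\label{key}
There are constants $S\ge3$ and $\theta\in(0,1/S]$, depending only on $g$, with the following property. Let \eqref{standing} hold and let $\kappa\log(2+R)\le1/S$. If either $\|v(0)\|_{L^\infty}\le\theta$ or $T\ge5RS$, then $\|v(T)\|_{L^\infty}\le\frac12$.
\end{proposition}

\begin{proof}
Let $S$ be large and $\theta\le1/S$. The constants below do not depend on $S$. Assume first that $T\ge S$. Then \eqref{flatest} holds for every $t\in[T-S,T]$. For such $t$, it implies
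$$
0\le H(t)-\HL_{T-t}H(t)\le C\log S+\max_{d\ge0}\Big\{C\Big(\frac{\log S}S\Big)^{1/2}d-\frac{d^2}{2S}\Big\}\le C\log S.
$$
Hence $\|H(t)-H(T)\|_{L^\infty}\le C\log S$ by Theorem \ref{HL}.

Fix $x_0$ and normalize $H$ by $H(T,x_0)=0$. We use the weight \eqref{phi} with $\lambda>0$ and $\tau=T+S-t$. Then $\tau\in[S,2S]$ and $\mu\le2/S$ on $[T-S,T]$. Put $d=|x-x_0|$. By \eqref{Phi2}, $\Phi(\tau,d)\ge\frac14\min\{d^2/S,d\}-1$. Together with the above bounds on $H$, this gives, for large $S$,
$$
\phi-H\le C_1\log S-\tfrac18\min\{d^2/S,d\},
$$
where $C_1$ depends on neither $S$ nor $\lambda$. We now fix $\lambda=\min\{\lambda_0,1/(4C_1)\}$ and obtain
$$
Z(t)\le CS^{1/2+C_1\lambda}\le CS^{3/4},\qquad t\in[T-S,T].
$$
Let $\zeta(t)=S^{-2}(t-T+S)^2$. By \eqref{Y} and Young's inequality,
$$
(\zeta Y)'\le CS^{-1}\zeta^{1/2}\av{\omega^2}-c\lambda\zeta\av{\omega^4}+CS^{-2}Z\le CS^{-2}Z.
$$
Integration over $[T-S,T]$ gives $Y(T)\le CS^{-1/4}$. For $t=T$ and $d\le1$ we have $W\ge c$ and $|p|\le1/S$. Therefore, by Lemma \ref{local},
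$$
|v(T,x_0)|^4\le C\int_{x_0-1}^{x_0+1}v^2(T,x)\,dx\le CS^{-1/4}.
$$
We fix $S$ so large that the right-hand side is at most $1/16$.

If $T<S$, then $\|v(0)\|_{L^\infty}\le\theta$ by assumption, and Lemma \ref{local} gives $|v(T)|^4\le Ce^{CS}\theta^2$. This is at most $1/16$ if $\theta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta_*=C_*(\log L)^{3/2}/Q$. If $\eta\ge\eta_*$, the parameters in \eqref{scale} satisfy
$$
\kappa\le C_*^{-2/3}(\log L)^{-1},\qquad R=L\kappa^{-1/2}.
$$
We may thus fix $C_*$ so large that $\kappa\le1$, $R\ge1$ and $\kappa\log(2+R)\le1/S$ for all $\eta\ge\eta_*$. We put $\eta_0=\theta/4$ and assume that $Q\ge4C_*(\log L)^{3/2}$. Then
$$
\eta_1:=\max\big\{\eta_*,\theta^{-1}\|h_0-1\|_{L^\infty}\big\}\le\tfrac14.
$$

We first use \eqref{scale} with $\eta=\eta_1$, so that $\|v(0)\|_{L^\infty}\le\theta$. By Proposition \ref{key}, there is no first time at which $\|v\|_{L^\infty}=1$. Hence $|h-1|\le\eta_1$ as long as the solution exists. The proof of Lemma \ref{local} then bounds its $H^1$-norm, so the solution is global.

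Next, suppose that $|h-1|\le\eta$ for all $t\ge t'$, where $\eta_*\le\eta\le\frac14$. We apply the second alternative of Proposition \ref{key} with this value of $\eta$ and with $t'$ as the initial time. It gives
$$
|h-1|\le\frac\eta2\qquad\text{for }\ t\ge t'+5RS\sigma^{-4}=t'+\frac{5SL}{Q\eta}.
$$
We iterate this, starting from $\eta_1$, until the amplitude falls below $\eta_*$. The waiting times form a geometric progression, and so
$$
\|h(t)-1\|_{L^\infty}\le\frac{CL}{Qt}+\eta_*.
$$
Together with the bound $|h-1|\le\eta_1$, this proves \eqref{mainest}.
\end{proof}

\begin{remark}\label{unif}
The theorem has been proved for all the mobilities \eqref{mob}, with constants independent of $\delta$. The function $g$ enters the constants only through $\max_{[1/2,3/2]}|g|$.
\end{remark}

\section{Related problems}\label{s4}

In this section the period $L$ is fixed, constants may depend on it, and integrals in $x$ are taken over one period.

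\subsection{Rotating shear on a two-dimensional substrate}

We consider the equation
\begin{equation}\label{2d}
\Dt h+Qh\,e(t)\cdot\nabla h+\operatorname{div}\big(h^3(\nabla\Delta h+g(h)\nabla h)\big)=0
\end{equation}
on the torus $(\R/L\mathbb Z)^2$. If $e$ is a fixed coordinate direction, solutions which are constant along $e$ do not feel the shear at all. Following \cite{DGD}, we take $e(t)=(\cos\Omega t,\sin\Omega t)$ with $\Omega>0$.

\begin{theorem}\label{rot}
There is $\rho=\rho(g,L,\Omega)$ such that, for every $M>0$ and all sufficiently large $Q$, the following holds. If $h_0$ has mean value $1$ and $\|h_0-1\|_{H^4}\le M/Q$, then the solution of \eqref{2d} is global, $h\ge\frac12$, and
$$
\limsup_{t\to\infty}\|h(t)-1\|_{H^4}\le\rho/Q.
$$
\end{theorem}

\begin{proof}
We write $\partial_e=e(t)\cdot\nabla$, $P=2\pi/\Omega$ and $h=1+Q^{-1}u\big(t,x-Q\int_0^te\big)$. Then $u$ has zero mean and solves
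\begin{equation}\label{uQ}
u_t+u\partial_eu+\operatorname{div}\big((1+u/Q)^3(\nabla\Delta u+g(1+u/Q)\nabla u)\big)=0.
\end{equation}
We first study the limit equation
\begin{equation}\label{ulim}
u_t+u\partial_eu+\Delta^2u+g(1)\Delta u=0.
\end{equation}
Its solutions satisfy
\begin{equation}\label{en}
\frac d{dt}\|u\|_{L^2}^2+\|\Delta u\|^2_{L^2}\le g(1)^2\|u\|^2_{L^2}.
\end{equation}
The $L^2$-norm is subcritical for \eqref{ulim}. So the solutions are global, and the time-$P$ map takes bounded sets of $L^2$ into bounded sets of $H^4$. We claim that there is $A_0$ such that
\begin{equation}\label{half}
\|u(P)\|_{L^2}\le\tfrac12\|u(0)\|_{L^2}\quad\text{whenever}\quad A:=\|u(0)\|_{L^2}\ge A_0.
\end{equation}

Let $w=u/A$. By \eqref{en},
\begin{equation}\label{wb}
\sup_{[0,P]}\|w\|_{L^2}^2+\int_0^P\|w\|_{H^2}^2\,dt\le C,\qquad\|w(P)\|_{L^2}^2\le C\int_0^P\|w\|_{L^2}^2\,dt.
\end{equation}
It therefore suffices to show that the last integral tends to zero as $A\to\infty$, uniformly in the data. We detect the steepening of waves by an odd function of the slope; compare the use of $u_x|u_x|$ in \cite{IKX}. Let the subscript $\eb$ denote mollification in $x$ at scale $\eb$, and put $q=\partial_ew_\eb$. Then
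$$
q_t+A(w_\eb\partial_eq+q^2)=-\frac A2\,\partial_e^2\big((w^2)_\eb-w_\eb^2\big)+f,\qquad|f|\le C_\eb,
$$
where $f$ contains the linear terms and $e'(t)\cdot\nabla w_\eb$. We apply the elementary inequality
$$
\|(f_1f_2)_\eb-(f_1)_\eb(f_2)_\eb\|_{L^1}\le C\eb\|\nabla f_1\|_{L^2}\|f_2\|_{L^2}
$$
to the pairs $(w,\partial_e^2w)$ and $(\partial_ew,\partial_ew)$. This gives
$$
\big\|\partial_e^2\big((w^2)_\eb-w_\eb^2\big)\big\|_{L^1}\le C\eb\|w\|^2_{H^2}.
$$
The function $\Psi(q)=q^3/(1+q^2)$ has a bounded derivative, and $q^2\Psi'-q\Psi=2q^4/(1+q^2)^2$. Multiplying the equation for $q$ by $\Psi'(q)/A$, integrating and using \eqref{wb}, we get
$$
\int_0^P\!\!\int\frac{q^4}{(1+q^2)^2}\,dx\,dt\le C\eb+\frac{C_\eb}A.
$$
In the space-time $L^2$-norm, $q$ is bounded and differs from $\partial_ew$ by at most $C\eb$. Letting $A\to\infty$ and then $\eb\to0$, we see that $\partial_ew\to0$ in the space-time $L^1$-norm. Hence, for each wave vector $k\ne0$, the Fourier coefficients satisfy $(e(t)\cdot k)\hat w(t,k)\to0$ in $L^1(0,P)$. They are bounded, and $e(t)\cdot k$ has only finitely many zeros in $[0,P]$. Thus $\hat w(\cdot,k)\to0$ in $L^2(0,P)$. The zero mode vanishes, and the high modes are uniformly small by \eqref{wb}. This proves \eqref{half}.

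The equation is $P$-periodic in time. By \eqref{en}, \eqref{half} and the smoothing property, there is $\rho_0$ with the following property. For every $M$ there is an integer $n(M)\ge1$ such that all zero mean solutions of \eqref{ulim} with $\|u(0)\|_{H^4}\le M$ satisfy $\|u(n(M)P)\|_{H^4}\le\rho_0$.

On the fixed interval $[0,n(M)P]$, equation \eqref{uQ} is a regular perturbation of \eqref{ulim}. Indeed, these solutions of \eqref{ulim} form a bounded set in the space $\mathcal X=L^2_tH^6_x\cap H^1_tH^2_x$, which embeds into $C_tH^4_x$. The linearizations of \eqref{ulim} at them, with zero initial data, have uniformly bounded inverses from $L^2_tH^2_x$ to $\mathcal X$. The difference of the two equations is a map from $\mathcal X$ to $L^2_tH^2_x$ whose size and Lipschitz constant on bounded sets are $O(1/Q)$. By the contraction principle, for large $Q$ the solution of \eqref{uQ} exists on this interval and stays within distance $1$ in $H^4$ of the solution of \eqref{ulim} with the same data.

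In particular, it lies in the ball of radius $\rho_0+1$ at time $n(M)P$. From then on we repeat the argument with $\rho_0+1$ in place of $M$. Hence $u$ is global and bounded in $H^4\subset L^\infty$ uniformly in $Q$, and its eventual bound does not depend on $M$.
\end{proof}

\subsection{Large data: Rayleigh--Taylor instability and dewetting}

We return to \eqref{film}, with any of the mobilities \eqref{mob}. If $g$ is bounded from above, one and the same shear flattens all initial profiles.

\begin{theorem}\label{large}
Let $\sup_{h>0}g(h)<\infty$ and $L\ge2$. There is $Q_0=Q_0(g,L)$ such that, for $Q\ge Q_0$, every smooth positive solution with mean value $1$ which exists up to the time $T_0:=\int h_0^{-2}\,dx$ is global and satisfies
\begin{equation}\label{largeest}
\|h(t)-1\|_{L^\infty}\le\frac{CL}{Q(t-T_0)}+C\,\frac{(\log L)^{3/2}}Q,\qquad t>T_0,
\end{equation}
with the constant $C$ of Theorem \ref{main}.
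\end{theorem}

\begin{proof}
By Theorem \ref{main} and Remark \ref{unif}, it is enough to find one time in $[0,T_0]$ at which $\|h-1\|_{L^\infty}\le\eta_0$. Let $\Sigma=1+\int(1+h)h_{xx}^2$. Since $\int h=L$, we have
\begin{equation}\label{GN}
\begin{gathered}
\|h_x\|_{L^2}^2=-\int hh_{xx}\le C\Sigma^{1/2},\\
\max(1+h)^{3/2}\le C(1+\|h_x\|_{L^2})\le C\Sigma^{1/4}.
\end{gathered}
\end{equation}
Define $\Gamma$ by $\Gamma''=(1+h)/m$ and $\Gamma(1)=\Gamma'(1)=0$. Then $0\le\Gamma\le C(h+h^{-2})$ and
\begin{equation}\label{Gamma}
\frac d{dt}\int\Gamma(h)=-\int(1+h)h_{xx}^2+\int(1+h)g(h)h_x^2.
\end{equation}
By \eqref{GN}, $\int(1+h)h_x^2\le C\Sigma^{2/3}$. As $g$ is bounded from above and $T_0\ge L$, it follows that
\begin{equation}\label{mean}
\int_0^{T_0}\Big(\Sigma+\int|g(h)|h_x^2\Big)dt\le CT_0.
\end{equation}

Let $V$ be the zero mean primitive of $h-1$, let $\beta(h)=1/(1+h)$, and let $\bar\beta$ be the mean value of $\beta(h)$. The functional $I=\int\beta(h)V$ satisfies $|I|\le L^2$. With $j=\frac Q2h^2+m(h_{xxx}+gh_x)$, its derivative is
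$$
I'=\int j\,\big(\beta''h_xV+(h-1)\beta'-\beta+\bar\beta\big).
$$
After integration by parts and symmetrization, the convective part of $j$ contributes $Q\mathcal N(h)$, where
\begin{gather*}
\mathcal N(h)=\frac1{2L}\iint B\big(h(x),h(y)\big)\,dx\,dy,\\
B(r,s)=(r-s)\int_s^r\Big(z-\frac{r+s}2\Big)\beta'(z)\,dz.
\end{gather*}
Since $\beta$ is strictly convex, $B(r,s)>0$ for $r\ne s$.

For the remaining part, put $\gamma=m\beta''$ and $\varphi=m((h-1)\beta'-\beta+\bar\beta)$. These functions of $h$ satisfy $|\gamma|+(1+h)|\gamma'|\le C$ and $|\varphi'|\le C(1+h)^2$. Moreover, $\int\varphi gh_x=0$. Integrating the terms with $h_{xxx}$ by parts, we get
$$
|I'-Q\mathcal N(h)|\le C\int\Big(h_{xx}^2+\frac{h_x^2|h_{xx}|}{1+h}+(1+h)^2|h_xh_{xx}|+|g|h_x^2\Big).
$$
The identity $\int h_x^4/(1+h)^2=3\int h_x^2h_{xx}/(1+h)$ shows that the second term is at most $C\Sigma$, and so is the third by \eqref{GN}. In view of \eqref{mean}, there is therefore a time in $[0,T_0]$ at which
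$$
\Sigma+Q\mathcal N(h)\le C,
$$
with $C$ independent of $Q$, $\delta$ and $h_0$. Nonnegative functions with mean value $1$ and $\Sigma\le C$ form a precompact set in the uniform norm. The functional $\mathcal N$ is continuous in this norm and vanishes only on constants. Hence $\|h-1\|_{L^\infty}\le\eta_0$ at this time, provided that $Q$ is large enough.
\end{proof}

\begin{remark}
The existence assumption in Theorem \ref{large} holds in the two main examples. If $U''=-g$, then Young's inequality gives
$$
\frac d{dt}\int\Big(\frac12h_x^2+U(h)\Big)\le\frac{Q^2}{16}\int\frac{h^4}{m(h)}\le\frac{Q^2L}8.
$$

For dewetting models with a short-range repulsion, as in \cite{BGW}, we have $m=h^3$ and $g(h)=h^{-4}-\alpha h^{-k}$ with $\alpha>0$ and $k>4$. The above estimate bounds $\|h\|_{H^1}$ and $\int h^{-2}$ on finite time intervals, and these two bounds keep $h$ away from zero. Thus \eqref{largeest} holds for all smooth positive data.

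For the Rayleigh--Taylor problem of \cite{BFLS}, we have $g=1$. If $\delta>0$, the same estimate and conservation of mass bound $\|h\|_{H^1}$, while \eqref{Gamma} bounds $\delta\int h^{-2}$. So the solutions are again global. Nonnegative weak solutions for $m=h^3$ are constructed as their locally uniform limits as $\delta\to0$, see \cite{BF}. Since \eqref{largeest} is uniform in $\delta$, it holds for every weak solution obtained in this way from smooth positive data.
\end{remark}

\end{document}
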